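\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}
\newtheorem*{corostar}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rep}{rep}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\eprod}{\mathop{{\prod}^{\chi}}}
\newcommand{\cC}{\mathcal{C}}
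\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[The $u$-equations in infinite type]{A product formula for $F$-polynomials and the $u$-equations in infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $F$-polynomial of a module over any finite-dimensional complex algebra is a product of powers of $u$-variables, indexed by all indecomposable modules. Continuous families enter the product through their Euler characteristic. Combined with the multiplication formula for almost split sequences, this extends the $u$-equations from finite representation type to all finite-dimensional algebras, to $2$-Calabi--Yau categories with a cluster-tilting object and to all quivers with potential, as identities of formal power series. As applications, we obtain a closed formula for the Euler characteristics of quiver Grassmannians and a dilogarithm identity for every algebra.
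\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of \emph{$u$-equations} consists of variables $u_X$ and of one equation
\begin{equation}\label{eq:shape}
 u_X+\prod_Y u_Y^{c(X,Y)}=1
\end{equation}
for each variable, where $c$ is a compatibility degree. The first such system is indexed by the diagonals of a polygon and describes the moduli space of points on a projective line \cite{KN,Brown}. It was extended to cluster algebras of finite type in \cite{AHLT,AHL}, and to all algebras of finite representation type by Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas \cite{AFPST}. In these cases the equations are solved by ratios of $F$-polynomials attached to almost split sequences.

The problem addressed here is to find and prove the $u$-equations in infinite type. For marked surfaces, equations involving a product over all curves appear in the curve integral formalism of \cite{AFSPT}. For Grassmannians, Early and Li \cite{EL} define $u$-variables from Auslander--Reiten quivers and conjecture that they satisfy equations of the shape \eqref{eq:shape}. To our knowledge, no such system has been established for a general algebra, or even for wild quivers. There are two obstacles. In finite type, one can use the fact that almost split sequences generate the relations of the Grothendieck group, and this fact characterizes finite type \cite{Auslander}. Moreover, indecomposable modules usually come in continuous families, so that the product in \eqref{eq:shape} has no evident meaning.

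We solve the problem in the following setting. Let $\Lambda$ be a basic finite-dimensional algebra over $\bC$ with $n$ simple modules, and let $\cI$ be the set of isomorphism classes of indecomposable modules. For a module $M$, let
\[
 F_M=\sum_{e\in\bN^n}\chi(\Gr_e(M))\,y^e
\]
be its $F$-polynomial. For $X\in\cI$, let $B_X\to X$ be the minimal right almost split morphism, and put
\[
 u_X=\frac{F_{B_X}}{F_X\,F_{\tau X}}\in\bZ[[y_1,\ldots,y_n]].
\]
We write $\hom$ for $\dim\Hom$. The symbol $\eprod$ denotes a product taken with respect to the Euler characteristic: a constructible family $Z$ of modules on which the factor is constant and equal to $v$ contributes $v^{\chi(Z)}$ (Definition~\ref{def:product}). Our first result is a product formula.

\begin{theostar}[\ref{theo:product}]
For every finite-dimensional $\Lambda$-module $M$, we have
\[
 F_M=\eprod_{N\in\cI}u_N^{-\hom(N,M)}.
\]
\end{theostar}

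Let $\cK$ be obtained from $\cI$ by adding $n$ symbols $P_i[1]$, and put $u_{P_i[1]}=1-1/F_{I_i}$, where $I_i$ is the $i$-th indecomposable injective module. The compatibility degree of two modules is $c(X,Y)=\hom(X,\tau Y)+\hom(Y,\tau X)$; see Section~\ref{subs:uequations} for the remaining values.

\begin{theostar}[\ref{theo:uequations}]
For every $X\in\cK$, we have
\[
 u_X+\eprod_{Y\in\cK}u_Y^{c(X,Y)}=1.
\]
Conversely, every formal solution of this system is obtained from this one by a unique substitution of the variables $y_1,\ldots,y_n$.
\end{theostar}

If $\Lambda$ has finite representation type, then the products are finite and both identities are due to \cite{AFPST}. In general, they are identities of formal power series. We make no claim about convergence at numerical values of the $y_i$.

The second theorem has a counterpart for triangulated categories, where the $u$-equations are part of a larger family of relations. For a morphism $\varepsilon:L\to\Sigma M$, let $r_\varepsilon(Z)$ be the rank of the induced map $\Hom(Z,L)\to\Hom(Z,\Sigma M)$.

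\begin{theostar}[\ref{theo:cy} and \ref{theo:refined}]
Let $\cC$ be a $\Hom$-finite Krull--Schmidt $2$-Calabi--Yau triangulated category over $\bC$ with a cluster-tilting object. For every indecomposable object $X$, we have
\[
 u_X+\eprod_{Z\in\ind\cC}u_Z^{\dim\Ext^1(Z,X)}=1.
\]
If $\cC$ has constructible cones and $V$ is a non-zero subspace of $\Hom(L,\Sigma M)$, then
\[
 \int_{[\varepsilon]\in\bP V}\ \eprod_{Z}u_Z^{r_\varepsilon(Z)}+\int_{[\eta]\in\cR}\ \eprod_{Z}u_Z^{r_\eta(Z)}=\dim V,
\]
where $\cR=\bP\Hom(M,\Sigma L)\setminus\bP V^\perp$ and the integrals are taken with respect to the Euler characteristic.
\end{theostar}

This applies to the cluster categories of all acyclic quivers and of all Grassmannians. Our index set differs from the set of prime tableaux used in \cite{EL}, and we do not prove the conjecture of \cite{EL} in that form.

Theorem~\ref{theo:refined} uses the idea of Keller, Plamondon and Qin \cite{KPQ} of restricting a multiplication formula to a subspace $V$ of an extension space. Each choice of $V$ then gives its own additive relation, and the line spanned by an almost split sequence gives the two-term relation of \cite{CC,DG}. We show that all the terms of these relations become monomials in the $u$-variables after division by the left-hand side. For this, we prove that the coefficients of $\log F_M$ are linear in the function $\hom(?,M)$, and we identify the linear form by testing it on almost split sequences. The proof uses constructible functions on modules in the manner of \cite{Riedtmann,Joyce}, and the device of sorting morphisms by their image, which goes back at least to \cite{Lovasz}. The product formula is analogous to Bonahon's description of hyperbolic lengths as intersection numbers with the Liouville current \cite{Bonahon}.

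As a first application, we solve the $u$-equations explicitly.

\begin{corostar}[\ref{coro:closed}]
The Euler characteristic of $\Gr_e(M)$ is given by an explicit sum of Euler integrals of determinants, whose entries involve only the numbers $\hom(X,M)$, $\hom(X,X')$ and $\hom(X,\tau X')$ for indecomposable modules $X$ and $X'$ of dimension vector at most $e$.
\end{corostar}

We also extend the identities of \cite{Chapoton,AFPST} for the Rogers dilogarithm $\mathsf{L}$.

\begin{corostar}[\ref{coro:dilog}]
For every $\Lambda$, we have $\int_{X\in\cI}\mathsf{L}(1-u_X)=\sum_{i=1}^n\mathsf{L}(u_{P_i[1]})$.
\end{corostar}

In Section~\ref{subs:QP}, we pass to arbitrary Jacobian algebras, and thus to all skew-symmetric cluster algebras. Section~\ref{subs:strings} treats string algebras, for which the products reduce to ordinary infinite products.

\section{The product formula: module case}

\subsection{Recollections on modules and Euler integrals}

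\subsubsection{Modules}
Let $\Lambda$ be a basic finite-dimensional $\bC$-algebra. Modules are finite-dimensional right modules. We denote the simple modules by $S_1,\ldots,S_n$, their projective covers by $P_i$ and their injective hulls by $I_i$. The variety of submodules of $M$ of dimension vector $e$ is $\Gr_e(M)$, and $\Gr(M)$ is the disjoint union of these varieties. Let $\fm$ be the ideal of $\bZ[[y_1,\ldots,y_n]]$ generated by the $y_i$. Then $F_M$ lies in $1+\fm$.

Let $X$ be indecomposable. If $X$ is not projective, let
\[
 0\to\tau X\to B_X\to X\to0
\]
be the almost split sequence. If $X$ is projective, put $\tau X=0$ and $B_X=\rad X$. In both cases, the image of $\Hom(N,B_X)\to\Hom(N,X)$ is the space of radical morphisms \cite[Chapter V]{ARS}. Hence, for $N$ indecomposable,
\begin{equation}\label{eq:mesh}
 \hom(N,X)+\hom(N,\tau X)-\hom(N,B_X)=
 \begin{cases}1&\text{if }N\cong X,\\0&\text{otherwise.}\end{cases}
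\end{equation}

The \emph{$g$-vector} $g(N)\in\bZ^n$ of a module $N$ has coordinates
\begin{equation}\label{eq:g}
 g_i(N)=\hom(N,S_i)-\dim\Ext^1(N,S_i)=\hom(N,I_i)-\hom(N,I_i/S_i).
\end{equation}
If $P''\to P'\to N\to0$ is a minimal projective presentation, then $g_i(N)$ is the multiplicity of $P_i$ in $P'$ minus its multiplicity in $P''$. The cokernel of $\Hom(P',X)\to\Hom(P'',X)$ is dual to $\Hom(X,\tau N)$ \cite[Proposition 2.4]{AIR}. Therefore
\begin{equation}\label{eq:AR}
 \hom(N,X)-\hom(X,\tau N)=g(N)\cdot\dimv X
\end{equation}
for all modules $N$ and $X$.

\subsubsection{Euler integrals}
A function $f$ from a complex constructible set $Z$ to an abelian group is \emph{constructible} if it takes finitely many values and its level sets are constructible. Its integral is $\int_Zf=\sum_a\chi(f^{-1}(a))\,a$, where $\chi$ is the Euler characteristic with compact support. We use two standard facts; see \cite{Joyce,BB}.
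\begin{itemize}
 \item[(E1)] Let $\pi:Z\to Z'$ be a map with constructible graph and let $f$ be constructible on $Z$. Then $z\mapsto\int_{\pi^{-1}(z)}f$ is constructible on $Z'$, and its integral is $\int_Zf$.
 \item[(E2)] If $\bC^*$ acts on a variety $Z$ and $f$ is constructible and invariant, then $\int_Zf$ equals the integral of $f$ over the fixed locus.
\end{itemize}

Let $\rep_d$ be the variety of modules of dimension vector $d$, and let $\cM_d$ be its set of $GL_d$-orbits. By Rosenlicht's theorem \cite{Rosenlicht} and induction on the dimension, $\rep_d$ is a finite disjoint union of invariant locally closed subsets admitting geometric quotients. This makes $\cM_d$ a constructible set. By Chevalley's theorem, a function on a product $\cM_d\times Z$ is constructible if and only if its pullback to $\rep_d\times Z$ is. In particular, integrals over $\cM_d$ do not depend on the decomposition.

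The set $\cI_d\subseteq\cM_d$ of indecomposable modules is constructible. Let $\cM$ and $\cI$ be the disjoint unions of the $\cM_d$ and of the $\cI_d$. A function on $\cM$ or $\cI$ is called constructible if it is so in each dimension vector. It is \emph{bounded by $e$} if it vanishes in dimension vector $d$ unless $d_i\le e_i$ for all $i$. The function $\hom(N,X)$ is constructible in the pair $(N,X)$. By \eqref{eq:g} and \eqref{eq:AR}, so is $\hom(X,\tau N)$.

\begin{definition}\label{def:product}
Let $R$ be a commutative ring which is complete with respect to an ideal $\fn$. A family $(v_N)_{N\in\cI}$ in $1+\fn$ is \emph{admissible} if, for each $k$, the function $N\mapsto v_N\bmod\fn^k$ is constructible and equals $1$ outside finitely many $\cI_d$. For such a family and a constructible function $a:\cI\to\bZ$, we define
\[
 \eprod_{N\in\cI}v_N^{a(N)}\in1+\fn
\]
to be the element whose reduction modulo $\fn^k$ is the integral of $N\mapsto v_N^{a(N)}$, computed in the multiplicative group $(1+\fn)/(1+\fn^k)$.
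\end{definition}

If $R$ contains $\bQ$, this element is $\exp\int_\cI a\log v$. If all the sets $\cI_d$ are finite, it is an ordinary convergent product.

\subsection{A refined multiplication formula for modules}
The following is the form that \cite[Theorem 2.10]{KPQ} takes over an arbitrary algebra. We denote by $Y_\varepsilon$ the middle term of $\varepsilon\in\Ext^1(L,M)$.

\begin{proposition}\label{prop:refined}
Let $V$ be a subspace of $\Ext^1(L,M)$. For submodules $L'\subseteq L$ and $M'\subseteq M$, let $\rho(L',M')$ be the rank of the natural map $V\to\Ext^1(L',M/M')$. Then
\[
 \chi(\bP V)F_LF_M=\int_{[\varepsilon]\in\bP V}F_{Y_\varepsilon}+\int_{\Gr(L)\times\Gr(M)}\rho(L',M')\,y^{\dimv L'+\dimv M'}.
\]
\end{proposition}

\begin{proof}
Submodules of $Y_\varepsilon$ which meet $M$ in $M'$ and have image $L'$ in $L$ correspond to splittings of the image of $\varepsilon$ in $\Ext^1(L',M/M')$. They form an affine space if this image is zero, and do not exist otherwise. By (E1), $F_{Y_\varepsilon}$ is the integral of $y^{\dimv L'+\dimv M'}$ over the pairs $(L',M')$ for which the image is zero.

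Lifting $V$ to a space of cocycles makes the $Y_\varepsilon$ an algebraic family, so this condition on $(\varepsilon,L',M')$ is constructible. For a fixed pair, the corresponding points $[\varepsilon]$ form a projective space of Euler characteristic $\dim V-\rho(L',M')$. We conclude by exchanging the order of integration.
\end{proof}

\begin{corollary}[\cite{CC,DG}]\label{coro:AR}
For every $X\in\cI$, we have $F_XF_{\tau X}=F_{B_X}+y^{\dimv X}$. Equivalently,
\begin{equation}\label{eq:oneminusu}
 1-u_X=\frac{y^{\dimv X}}{F_XF_{\tau X}}.
\end{equation}
\end{corollary}

\begin{proof}
If $X$ is projective, all its proper submodules lie in $\rad X$. Otherwise, let $V\subseteq\Ext^1(X,\tau X)$ be the line spanned by the almost split sequence. This sequence splits when pulled back to a proper submodule of $X$ or pushed out to a proper quotient of $\tau X$. Hence $\rho$ is the characteristic function of the point $(X,0)$.
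\end{proof}

\subsection{The product formula}

\begin{theorem}\label{theo:product}
The family $(u_N)_{N\in\cI}$ is admissible, and for every module $M$ we have
\[
 F_M=\eprod_{N\in\cI}u_N^{-\hom(N,M)}.
\]
\end{theorem}

\begin{remark}
In finite type, one can obtain this formula by inverting the finite matrix of the relations \eqref{eq:mesh}. In infinite type, the product over one Auslander--Reiten component telescopes, but leaves boundary terms. The theorem says that the boundary terms of all the components cancel; see Example~\ref{exam:Kronecker}.
\end{remark}

For a constructible function $f$ on $\cM$, define
\[
 \sigma f(M)=\int_{U\in\Gr(M)}f(U).
\]
Let $\bC^*$ act on $M\oplus M'$ by scaling $M'$. The fixed submodules are those of the form $U\oplus U'$, so (E2) gives
\begin{equation}\label{eq:localization}
 \sigma f(M\oplus M')=\int_{(U,U')\in\Gr(M)\times\Gr(M')}f(U\oplus U').
\end{equation}
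In particular, $F_{M\oplus M'}=F_MF_{M'}$. A function $\varphi$ on $\cM$ is \emph{additive} if $\varphi(M\oplus M')=\varphi(M)+\varphi(M')$ for all $M$ and $M'$. The functions in the next three lemmas take values in $\bQ$.

\begin{lemma}\label{lemm:products}
Let $f$ and $f'$ be constructible and bounded by $e$ and $e'$. Then $\sigma f\cdot\sigma f'=\sigma h$ for a constructible function $h$ bounded by $e+e'$.
\end{lemma}

\begin{proof}
Let $h(W)$ be the integral of $f(U)f'(U')$ over the pairs of submodules of $W$ such that $U+U'=W$. Applying (E1) to the variety of triples $(W,U,U')$ over $\rep_d$, we see that $h$ is constructible. It is bounded by $e+e'$, since $\dimv(U+U')\le\dimv U+\dimv U'$. The equality is (E1) for the map $(U,U')\mapsto U+U'$ from $\Gr(M)\times\Gr(M)$ to $\Gr(M)$.
\end{proof}

\begin{lemma}\label{lemm:support}
If $f$ is constructible and $\sigma f$ is additive, then $f$ vanishes outside $\cI$.
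\end{lemma}

\begin{proof}
We have $f(0)=\sigma f(0)=0$. Let $M$ and $M'$ be non-zero. By \eqref{eq:localization},
\[
 \int_{U\ne0,\ U'\ne0}f(U\oplus U')=\sigma f(M\oplus M')-\sigma f(M)-\sigma f(M')=0.
\]
By induction on the dimension of $M\oplus M'$, the integrand vanishes except possibly at the point $(M,M')$. Hence it vanishes there too.
\end{proof}

\begin{lemma}\label{lemm:linear}
Let $f$ be constructible and bounded by $e$, and assume that $\sigma f$ is additive. Then there is a constructible function $a$ on $\cI$, bounded by $e$, such that
\[
 \sigma f(M)=\int_{N\in\cI}a(N)\hom(N,M)\qquad\text{for all }M.
\]
\end{lemma}

\begin{proof}
For $N\in\cI$ and $U\neq0$, let $s(N,U)$ be the Euler characteristic of the set of points of $\bP\Hom(N,U)$ represented by surjections. Put $s(N,0)=0$. The function $s$ is constructible by (E1), and it vanishes unless $\dimv U\le\dimv N$. If $N$ and $U$ have the same dimension, then $s(N,U)$ is $1$ for $U\cong N$ and $0$ otherwise. Indeed, $\End(N)$ is local, so $\operatorname{Aut}(N)/\bC^*$ is an affine space.

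Sorting the non-zero morphisms $N\to M$ by their image, we get
\[
 \hom(N,M)=\chi(\bP\Hom(N,M))=\int_{U\in\Gr(M)}s(N,U).
\]
Let $b$ be a constructible function on $\cI$ bounded by $e$, and put $\hat b(U)=\int_{N\in\cI}b(N)s(N,U)$. Then $\hat b$ is constructible and bounded by $e$. Exchanging the order of integration gives
\begin{equation}\label{eq:hat}
 \sigma\hat b(M)=\int_{N\in\cI}b(N)\hom(N,M).
\end{equation}
In particular, $\sigma\hat b$ is additive.

We now argue by induction on an integer $m$ such that $f$ vanishes on modules of dimension greater than $m$. By Lemma~\ref{lemm:support}, $f$ is supported on $\cI$, which settles the case $m=0$. For $m>0$, let $b$ agree with $f$ on indecomposable modules of dimension $m$ and vanish elsewhere. By the properties of $s$, the function $f-\hat b$ vanishes in all dimensions at least $m$. It is bounded by $e$, and $\sigma(f-\hat b)$ is additive. We apply the induction hypothesis to it and add \eqref{eq:hat}.
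\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:product}]
Write $\log F_M=\sum_{e\ne0}\varphi_e(M)y^e$. Each $\varphi_e$ is additive, since $F$ is multiplicative. It is a rational linear combination of products of the functions $\chi(\Gr_{d_j}(?))$, with $\sum_jd_j=e$. Now $\chi(\Gr_d(?))$ is the image under $\sigma$ of the characteristic function of $\cM_d$, which is bounded by $d$. By Lemma~\ref{lemm:products}, we have $\varphi_e=\sigma f_e$ with $f_e$ constructible and bounded by $e$. By Lemma~\ref{lemm:linear}, there is a constructible function $a_e$, bounded by $e$, such that
\begin{equation}\label{eq:linear}
 \varphi_e(M)=\int_{N\in\cI}a_e(N)\hom(N,M)\qquad\text{for all }M.
\end{equation}

Fix $X\in\cI$ and apply this to $X$, $\tau X$ and $B_X$. By \eqref{eq:mesh},
\[
 \varphi_e(X)+\varphi_e(\tau X)-\varphi_e(B_X)=a_e(X).
\]
Thus $-\log u_X=\sum_ea_e(X)y^e$. Since each $a_e$ is constructible and bounded by $e$, the family $(u_X)$ is admissible. Summing \eqref{eq:linear} over $e$ gives
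\[
 \log F_M=-\int_{N\in\cI}\hom(N,M)\log u_N,
\]
which is the desired formula.
\end{proof}

\subsection{The $u$-equations}\label{subs:uequations}
Let $\cK=\cI\sqcup\{P_1[1],\ldots,P_n[1]\}$. This set indexes the indecomposable two-term complexes of projective modules up to homotopy. The \emph{compatibility degree} is the symmetric function on $\cK\times\cK$ given by
\[
 c(X,Y)=\hom(X,\tau Y)+\hom(Y,\tau X),\qquad c(P_i[1],X)=\hom(P_i,X)
\]
for $X,Y\in\cI$, and by $c(P_i[1],P_j[1])=0$. We put
\[
 t_i=u_{P_i[1]}=1-\frac1{F_{I_i}}.
\]
A product over $\cK$ is the product over $\cI$ multiplied by the $n$ remaining factors.

Let $R$ be complete with respect to $\fn$. A \emph{formal solution} with values in $R$ is a family $(v_X)_{X\in\cK}$ which is admissible on $\cI$, has $v_{P_i[1]}\in\fn$ for all $i$, and satisfies
\begin{equation}\label{eq:u}
 v_X+\eprod_{Y\in\cK}v_Y^{c(X,Y)}=1\qquad\text{for all }X\in\cK.
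\end{equation}

\begin{theorem}\label{theo:uequations}
The family $(u_X)_{X\in\cK}$ is a formal solution with values in $\bZ[[y_1,\ldots,y_n]]$. For every formal solution $(v_X)$ with values in $R$, there is a unique $z\in\fn\times\cdots\times\fn$ such that $v_X=u_X(z)$ for all $X\in\cK$.
\end{theorem}

\begin{proof}
Since $\hom(N,I_i)=\hom(P_i,N)$, the equation for $P_i[1]$ is Theorem~\ref{theo:product} for the module $I_i$.

Every non-zero submodule of $I_i$ contains $S_i$, so $F_{I_i}=1+y_iF_{I_i/S_i}$. By Theorem~\ref{theo:product} and \eqref{eq:g},
\begin{equation}\label{eq:t}
 t_i=y_i\frac{F_{I_i/S_i}}{F_{I_i}}=y_i\eprod_{N\in\cI}u_N^{g_i(N)}.
\end{equation}
Let $X\in\cI$. Combining \eqref{eq:oneminusu} with Theorem~\ref{theo:product}, we get
\begin{equation}\label{eq:system}
 1-u_X=y^{\dimv X}\eprod_{N\in\cI}u_N^{\hom(N,X)+\hom(N,\tau X)}.
\end{equation}
By \eqref{eq:AR}, the exponent of $u_N$ is $g(N)\cdot\dimv X+c(X,N)$. Using \eqref{eq:t}, we obtain
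\[
 1-u_X=t^{\dimv X}\eprod_{N\in\cI}u_N^{c(X,N)},
\]
which is the equation for $X$.

Now let $(v_X)$ be a formal solution. By \eqref{eq:t}, we have $t_i\equiv y_i$ modulo $\fm^2$. Hence there is a unique $z$ with entries in $\fn$ such that $t_i(z)=v_{P_i[1]}$ for all $i$. The family $(u_X(z))$ is also a formal solution. Suppose that the two solutions agree modulo $\fn^k$, as they do for $k=1$. For $X\in\cI$, the product in \eqref{eq:u} is the product over $\cI$ multiplied by the element $t(z)^{\dimv X}$ of $\fn$. So the two solutions agree modulo $\fn^{k+1}$, and they are equal by induction.
\end{proof}

\section{The product formula: triangulated case}

\subsection{Recollections on $2$-Calabi--Yau categories}
Let $\cC$ be a $\Hom$-finite Krull--Schmidt triangulated category over $\bC$ with suspension $\Sigma$. We assume that it is $2$-Calabi--Yau, that is, equipped with non-degenerate bifunctorial pairings
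\[
 \beta_{L,M}:\Hom(L,\Sigma M)\times\Hom(M,\Sigma L)\to\bC.
\]
Let $T=T_1\oplus\cdots\oplus T_n$ be a basic cluster-tilting object. Put $\Lambda=\End(T)$ and $H=\Hom(T,\Sigma?)$.

\begin{example}
These hypotheses hold for the cluster category of a Jacobi-finite quiver with potential \cite{Amiot}, and for the stable categories of the Frobenius categories attached to Weyl group elements \cite{BIRS} and to Grassmannians \cite{JKS}.
\end{example}

By \cite{KR}, the functor $H$ induces an equivalence from $\cC/(T)$ to the category of $\Lambda$-modules. Moreover, $H\Sigma T_i\cong I_i$, and $H\Sigma X\cong\tau HX$ for every indecomposable $X$ not in $\add T$. We identify the set $\ind\cC$ of isomorphism classes of indecomposable objects with $\cK$, by sending $T_i$ to $P_i[1]$ and every other $X$ to $HX$. This gives a meaning to products over $\ind\cC$. For every indecomposable $X$, including the $T_i$, we then have
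\begin{equation}\label{eq:ucy}
 1-u_X=\frac{y^{\dimv HX}}{F_{HX}F_{H\Sigma X}}.
\end{equation}
Under the monomial substitution which turns $F$-polynomials into the cluster characters $CC_T$ of \cite{Palu08,KPQ}, the Laurent polynomial $1/(1-u_X)$ becomes $CC_T(X)\,CC_T(\Sigma X)$.

Let $X$ be indecomposable and not in $\add T$. Lift a minimal projective presentation of $HX$ to a morphism $b:T''\to T'$ in $\add T$. The cone of $b$ is the sum of $\Sigma X$ and an object of $\add\Sigma T$. The second summand is zero, since otherwise $b$ would vanish on a non-zero summand of $T''$. We thus obtain a triangle
\begin{equation}\label{eq:presentation}
 X\xrightarrow{a}T''\xrightarrow{b}T'\xrightarrow{\gamma}\Sigma X.
\end{equation}

\subsection{The formula}
Fix a triangle
\[
 M\xrightarrow{i}Y\xrightarrow{p}L\xrightarrow{\varepsilon}\Sigma M.
\]
Let $r_\varepsilon(Z)$ be the rank of $\Hom(Z,L)\to\Hom(Z,\Sigma M)$. Put $\kappa(\varepsilon)=(r_\varepsilon(T_j))_{1\le j\le n}$; this is the dimension vector of the kernel of $Hi$.

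\begin{lemma}\label{lemm:rank}
Let $X$ be indecomposable and not in $\add T$, and let $N=HX$. Then
\[
 r_\varepsilon(X)+g(N)\cdot\kappa(\varepsilon)=\hom(N,HL)+\hom(N,HM)-\hom(N,HY).
\]
\end{lemma}

\begin{proof}
We use the triangle \eqref{eq:presentation}. For an object $Z$, put $A(Z)=\Hom(T',\Sigma Z)$ and $B(Z)=\Hom(T'',\Sigma Z)$. The kernel $K(Z)$ of $b^*:A(Z)\to B(Z)$ is $\Hom_\Lambda(N,HZ)$; let $k(Z)$ be its dimension. There is an exact sequence
\[
 A(Z)\xrightarrow{b^*}B(Z)\xrightarrow{a^*}\Hom(X,\Sigma Z)\xrightarrow{\partial}K(\Sigma Z)\to0,
\]
natural in $Z$, where $\partial f=\Sigma f\circ\gamma$. We write $i_*$, $p_*$ and $\varepsilon_*$ for the maps induced by $i$, $p$ and $\varepsilon$.

Let $J$ be the image of $\Hom(X,L)\to\Hom(X,\Sigma M)$. It has dimension $r_\varepsilon(X)$, and it is also the kernel of $i_*$ on $\Hom(X,\Sigma M)$. We compute the dimensions of $\partial J$ and of $J\cap\Ker\partial$ in terms of
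\[
 W=\{\mu\in A(Y)\mid b^*\mu\in i_*B(M)\}.
\]

Since $\partial:\Hom(X,L)\to K(L)$ is surjective, we have $\partial J=\varepsilon_*K(L)$. The kernel of $\varepsilon_*$ on $K(L)$ is $K(L)\cap p_*A(Y)=p_*W$. The kernel of $p_*$ on $W$ is $i_*A(M)$. Hence
\[
 \dim\partial J=k(L)-\dim W+\dim i_*A(M).
\]

Next, $J\cap\Ker\partial=a^*W'$, where $W'=\{\phi\in B(M)\mid i_*\phi\in b^*A(Y)\}$. The space $W'$ contains the kernel of $i_*$ on $B(M)$, which has dimension $r_\varepsilon(T'')$. Its image $i_*W'=b^*W$ has dimension $\dim W-k(Y)$. It also contains $\Ker a^*=b^*A(M)$, which has dimension $\dim A(M)-k(M)$. Hence
\[
 \dim(J\cap\Ker\partial)=r_\varepsilon(T'')+\dim W-k(Y)-\dim A(M)+k(M).
\]

We add the two equalities and use $\dim A(M)-\dim i_*A(M)=r_\varepsilon(T')$. This gives
\[
 r_\varepsilon(X)=k(L)+k(M)-k(Y)+r_\varepsilon(T'')-r_\varepsilon(T').
\]
Finally, $r_\varepsilon(T')-r_\varepsilon(T'')=g(N)\cdot\kappa(\varepsilon)$, by minimality of the presentation.
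\end{proof}

In particular, $r_\varepsilon$ is a constructible function on $\ind\cC$.

\begin{proposition}\label{prop:triangle}
We have
\[
 \eprod_{Z\in\ind\cC}u_Z^{r_\varepsilon(Z)}=y^{\kappa(\varepsilon)}\frac{F_{HY}}{F_{HL}F_{HM}}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:t}, the factors indexed by the $T_j$ contribute $t^{\kappa(\varepsilon)}=y^{\kappa(\varepsilon)}\eprod_Nu_N^{g(N)\cdot\kappa(\varepsilon)}$. By Lemma~\ref{lemm:rank}, the total exponent of $u_N$ is then $\hom(N,HL)+\hom(N,HM)-\hom(N,HY)$. We conclude by Theorem~\ref{theo:product}.
\end{proof}

\begin{theorem}\label{theo:cy}
For every indecomposable object $X$ of $\cC$, we have
\[
 u_X+\eprod_{Z\in\ind\cC}u_Z^{\dim\Ext^1(Z,X)}=1.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:triangle} to the triangle $X\to0\to\Sigma X\to\Sigma X$ whose last morphism is the identity, and compare with \eqref{eq:ucy}.
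\end{proof}

We now assume that $\cC$ has constructible cones in the sense of \cite[Section 1.3]{Palu09}. By \cite[Sections 2.4 and 2.5]{Palu09}, this holds for stable categories of $\Hom$-finite Frobenius categories and for the cluster categories of \cite{Amiot}.

Let $L'\subseteq HL$ and $M'\subseteq HM$ be submodules. We say that $\varepsilon:L\to\Sigma M$ \emph{lifts} the pair $(L',M')$ if $HY$ has a submodule with image $L'$ under $Hp$ and preimage $M'$ under $Hi$. Exchanging the roles of $L$ and $M$, we define the same notion for $\eta:M\to\Sigma L$. We need two results of Palu \cite[Lemma 3.1 and Proposition 3.3]{Palu09}, on which \cite{KPQ} also relies.
\begin{itemize}
 \item[(P1)] The triples $(\varepsilon,L',M')$ such that $\varepsilon$ lifts $(L',M')$ form a constructible set.
 \item[(P2)] A morphism $\varepsilon$ lifts $(L',M')$ if and only if $\beta_{L,M}(\varepsilon,\eta)=0$ for all $\eta$ which lift $(L',M')$.
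\end{itemize}

\begin{theorem}\label{theo:refined}
Assume that $\cC$ has constructible cones. Let $V$ be a non-zero subspace of $\Hom(L,\Sigma M)$, let $V^\perp$ be its annihilator under $\beta_{L,M}$, and let $\cR=\bP\Hom(M,\Sigma L)\setminus\bP V^\perp$. Then
\[
 \int_{[\varepsilon]\in\bP V}\ \eprod_{Z\in\ind\cC}u_Z^{r_\varepsilon(Z)}+\int_{[\eta]\in\cR}\ \eprod_{Z\in\ind\cC}u_Z^{r_\eta(Z)}=\dim V.
\]
\end{theorem}

\begin{proof}
We follow the argument of \cite[Theorem 2.10]{KPQ}, keeping the variables $y_i$ independent. If $\varepsilon$ lifts $(L',M')$, then the corresponding submodules of $HY$ form an affine space, as in the proof of Proposition~\ref{prop:refined}. They have dimension vector $\dimv L'+\dimv M'-\kappa(\varepsilon)$. By Proposition~\ref{prop:triangle},
\begin{equation}\label{eq:lifts}
 F_{HL}F_{HM}\eprod_Zu_Z^{r_\varepsilon(Z)}=\int_{(L',M')\text{ lifted by }\varepsilon}y^{\dimv L'+\dimv M'}.
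\end{equation}
The same holds for $\eta$.

Fix a pair $(L',M')$. Let $E$ and $E'$ be the sets of those $\varepsilon$ and of those $\eta$ which lift it. By (P2), applied to $(L,M)$ and to $(M,L)$, both are linear subspaces and $E'=E^\perp$. Therefore
\begin{align*}
 \dim V&=\dim(V\cap E)+\dim E'-\dim(E'\cap V^\perp)\\
 &=\chi(\bP V\cap\bP E)+\chi(\cR\cap\bP E').
\end{align*}
Multiply this by $y^{\dimv L'+\dimv M'}$ and integrate over all pairs. By (P1), we may exchange the order of integration. The result follows from \eqref{eq:lifts} after division by $F_{HL}F_{HM}$.
\end{proof}

\begin{remark}
If $\Hom(L,\Sigma M)$ is one-dimensional, the theorem says that two monomials in the $u$-variables add up to $1$. Thus every exchange relation gives an extended $u$-equation, as in finite type \cite{AHL}. If $V$ is spanned by the class $\varepsilon$ of an Auslander--Reiten triangle ending in $X$, then $r_\varepsilon$ is the characteristic function of $X$. In this case $\cR$ is the affine space of classes of automorphisms of $\Sigma X$ \cite[Section 4.3]{KPQ}, and we recover Theorem~\ref{theo:cy}.
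\end{remark}

\section{Applications}

\subsection{A closed formula for Euler characteristics}
We return to an arbitrary $\Lambda$. The system \eqref{eq:system} can be solved by a tree expansion, in the spirit of the solution of $Q$-systems by Lagrange inversion \cite{KNT}.

Let $M$ be a module, let $X_1,\ldots,X_m$ be indecomposable modules, and let $k_1,\ldots,k_m$ be positive integers. Put $G(N,X)=\hom(N,X)+\hom(N,\tau X)$, and define an $m\times m$ matrix $\Delta$ by
\[
 \Delta_{ij}=\delta_{ij}\Big(\hom(X_i,M)-\sum_{l=1}^mk_lG(X_i,X_l)\Big)+k_jG(X_i,X_j).
\]

\begin{corollary}\label{coro:closed}
For every $e\ne0$, we have
\[
 \chi(\Gr_e(M))=\sum_{m\ge1}\ \sum_{k_1,\ldots,k_m\ge1}\frac1{m!\,k_1\cdots k_m}\int\det\Delta,
\]
where the integral is taken over the $(X_1,\ldots,X_m)\in\cI^m$ such that $\sum_ik_i\dimv X_i=e$.
\end{corollary}

\begin{proof}
For a constructible function $h:\cI\to\bZ$, put $\Phi(h)=\exp\big(-\int_\cI h\log u\big)$. Theorem~\ref{theo:product} says that $F_M=\Phi(\hom(?,M))$. By \eqref{eq:system},
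\[
 -\log u_X=\sum_{k\ge1}\frac{(1-u_X)^k}k=\sum_{k\ge1}\frac{y^{k\dimv X}}k\,\Phi(-kG(?,X)).
\]
Expanding the exponential, we get
\[
 \Phi(h)=\sum_{r\ge0}\frac1{r!}\sum_{k_1,\ldots,k_r}\int_{\cI^r}\Phi\Big(-\sum_{j=1}^rk_jG(?,X_j)\Big)\prod_{i=1}^r\frac{h(X_i)\,y^{k_i\dimv X_i}}{k_i}.
\]

We substitute this formula into itself repeatedly. Each step introduces a new generation of pairs $(X_i,k_i)$, and a term is complete when a generation is empty. Modulo any power of $\fm$, the process stops after finitely many steps. Expanding the sums over $j$ amounts to choosing, for each pair outside the first generation, a parent in the preceding one. There are $m!/(r_1!r_2!\cdots)$ ways to distribute $m$ labels among generations of sizes $r_1,r_2,\ldots$. Consequently,
\[
 F_M=\sum_{m\ge0}\frac1{m!}\sum_{k_1,\ldots,k_m}\int_{\cI^m}\prod_{i=1}^m\frac{y^{k_i\dimv X_i}}{k_i}\ \sum_{\mathcal F}w(\mathcal F),
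\]
where $\mathcal F$ runs through the rooted forests on $\{1,\ldots,m\}$. The weight $w(\mathcal F)$ has a factor $\hom(X_i,M)$ for each root $i$, and a factor $-k_jG(X_i,X_j)$ for each vertex $i$ with parent $j$. By the matrix-tree theorem \cite{Chaiken}, the sum of these weights is $\det\Delta$.
\end{proof}

\begin{example}
Consider the Kronecker quiver with $q$ arrows, with $S_1$ projective and $S_2$ injective. Take $M=S_2$ and $e=(1,1)$, so that $\Gr_e(M)$ is empty. The indecomposable modules of dimension vector $e$ form a space $\bP^{q-1}$, and they contribute $q$. The pairs of simple modules contribute $-\hom(S_1,\tau S_2)=-q$.
\end{example}

\subsection{A dilogarithm identity}
We work in the ring $\bQ[[y_1,\ldots,y_n]][\ell_1,\ldots,\ell_n]$, where $\ell_i$ stands for $\log y_i$. For $z=y^dw$ with $d\in\bN^n\setminus\{0\}$ and $w\in1+\fm$, put $\log z=\sum_id_i\ell_i+\log w$ and
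\[
 \mathsf{L}(z)=\sum_{k\ge1}\frac{z^k}{k^2}+\frac12\log z\,\log(1-z).
\]
The series $t_i$, and the series $1-u_X$ for $X\in\cI$, are of this form.

\begin{corollary}\label{coro:dilog}
We have
\[
 \int_{X\in\cI}\mathsf{L}(1-u_X)=\sum_{i=1}^n\mathsf{L}(t_i).
\]
\end{corollary}

\begin{proof}
We use the classical argument based on the symmetry of the exponents. Let $\theta$ be the derivation $\sum_iy_i\,\partial/\partial y_i$, extended by $\theta\ell_i=1$. Then
\[
 2\theta\mathsf{L}(z)=\log z\cdot\theta\log(1-z)-\log(1-z)\cdot\theta\log z.
\]
For $X\in\cK$, put $\lambda_X=\log u_X$ and $\lambda'_X=\log(1-u_X)$. Theorem~\ref{theo:uequations} gives $\lambda'_X=\int_{Y\in\cK}c(X,Y)\lambda_Y$. If $D$ is the difference of the two sides of the statement, then
\[
 2\theta D=\int_{X\in\cK}(\lambda'_X\theta\lambda_X-\lambda_X\theta\lambda'_X)=\int_{\cK\times\cK}c(X,Y)(\lambda_Y\theta\lambda_X-\lambda_X\theta\lambda_Y).
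\]
Modulo any power of $\fm$, only finitely many dimension vectors contribute. The last integrand changes sign when $X$ and $Y$ are exchanged, so $\theta D=0$.

The element $D$ has no term of degree zero in the $y_i$. For $e\neq0$, the derivation $\theta$ acts on $y^e\bQ[\ell_1,\ldots,\ell_n]$ as $\sum_i(e_i+\partial/\partial\ell_i)$, which is injective. Hence $D=0$.
\end{proof}

In finite type, the relation $\mathsf{L}(z)+\mathsf{L}(1-z)=\pi^2/6$ turns this into the identity $\sum_{X\in\cK}\mathsf{L}(1-u_X)=n\pi^2/6$; compare \cite{Chapoton,AFPST}.

\subsection{Quivers with potential}\label{subs:QP}
Let $Q$ be a finite quiver, and let $\mathfrak a$ be the arrow ideal of its complete path algebra. In this section, $\Lambda$ is the quotient of this algebra by a closed ideal contained in $\mathfrak a^2$, and may be infinite-dimensional. We still denote by $\cI$ the set of classes of indecomposable finite-dimensional modules.

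Every module of dimension at most $k$ is a module over the finite-dimensional algebra $\Lambda_k=\Lambda/\mathfrak a^k$. Let $X$ and $N$ have dimension less than $k$. The first expression in \eqref{eq:g} shows that $g(X)$, computed over $\Lambda_k$, does not depend on $k$. By \eqref{eq:AR}, neither do $\hom(N,\tau X)$ and $c(X,N)$. We use these stable values. The number $c(X,N)$ is then the projective version of the symmetrized $E$-invariant of \cite{DWZ}.

\begin{corollary}\label{coro:QP}
For each $X\in\cK$, the series $u_X$ computed over $\Lambda_k$ converges $\fm$-adically as $k$ tends to infinity. The limits satisfy the conclusions of Theorems~\ref{theo:product} and~\ref{theo:uequations} and of Corollaries~\ref{coro:closed} and~\ref{coro:dilog}.
\end{corollary}

\begin{proof}
We show by induction on $j$ that, for $X\in\cI$, the class of $u_X$ modulo $\fm^j$ does not depend on $k$ as soon as $k>\max(j,\dim X)$. If $\dim X\ge j$, this class is $1$ by \eqref{eq:oneminusu}. Otherwise, \eqref{eq:system} expresses it in terms of stable exponents and of the classes modulo $\fm^{j-1}$ of the $u_N$ with $\dim N<j-1$. This proves the claim. The convergence of the $t_i$ follows from \eqref{eq:t}.

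Modulo a given power of $\fm$, each of the identities involves only finitely many dimension vectors, so it can be checked over $\Lambda_k$ for large $k$. The proof of the converse in Theorem~\ref{theo:uequations} applies unchanged.
\end{proof}

By \cite{DWZ}, the $F$-polynomial of a cluster variable in a skew-symmetric cluster algebra is the $F$-polynomial of a finite-dimensional module over a Jacobian algebra. Thus all these polynomials are given by the product formula, and their coefficients by Corollary~\ref{coro:closed}.

\subsection{String algebras}\label{subs:strings}
For string algebras, the continuous families drop out of the equations indexed by strings.

\begin{corollary}\label{coro:strings}
Let $\Lambda$ be a finite-dimensional string algebra, and let $\mathcal S\subseteq\cI$ be the set of string modules. For every $M\in\mathcal S$, we have
\[
 F_M=\prod_{N\in\mathcal S}u_N^{-\hom(N,M)}.
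\]
Moreover, the variables indexed by $\mathcal S\sqcup\{P_1[1],\ldots,P_n[1]\}$ satisfy the equations \eqref{eq:shape}, with ordinary infinite products over this set.
\end{corollary}

\begin{proof}
By \cite{BR}, each $\cI_d$ consists of finitely many string modules and finitely many families of band modules, each parametrized bijectively by $\bC^*$. The translation $\tau$ fixes band modules, and sends a string module to a string module or to zero. Along a family of band modules, the $F$-polynomial is constant \cite{Haupt}, and so is the $u$-variable by \eqref{eq:oneminusu}. The dimensions of the morphism spaces to and from a fixed string module are constant as well \cite{Krause}. Since $\chi(\bC^*)=0$, each family contributes the factor $1$ to the products in question.
\end{proof}

For the gentle algebra of a triangulated unpunctured surface, strings correspond to curves which are allowed to cross themselves \cite{ABCP}. We thus obtain equations of the kind that appear in \cite{AFSPT}.

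\begin{example}\label{exam:Kronecker}
Let $\Lambda$ be the Kronecker algebra, with $S_1$ projective and $S_2$ injective, and let $M=S_2$. Let $\alpha\in1+\fm$ and $\alpha'\in\fm$ be the roots of
\[
 z^2-(1+y_1+y_1y_2)z+y_1y_2.
\]
Along the preprojective component, the preinjective component and each tube, the $F$-polynomials satisfy the linear recurrence with this characteristic polynomial; see \cite{CZ}. The products of the $u_N^{-\hom(N,S_2)}$ over these components telescope, and their respective values are
\[
 \Pi_P=\frac{\alpha-\alpha'}{\alpha(1-\alpha')},\qquad
 \Pi_I=\frac{y_1(1+y_2)(\alpha-\alpha')}{\alpha(\alpha-1)},\qquad
 \Pi_R=\frac{\alpha}{\alpha-\alpha'}.
\]
The tubes are parametrized by $\bP^1$, so Theorem~\ref{theo:product} states that
\[
 1+y_2=\Pi_P\,\Pi_I\,\Pi_R^{\chi(\bP^1)}.
\]
This agrees with the identity $(\alpha-1)(1-\alpha')=y_1$. Since $\Pi_R\neq1$, the product over rigid modules alone does not give $F_M$, and the exponent $\chi(\bP^1)=2$ is the only one that does.
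\end{example}

\end{document}
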